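\documentclass[prb,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Quantum Jarzynski annealing for non-commuting Hamiltonians:\\
An exact formulation and its optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum Jarzynski annealing, proposed by Ohzeki and Nishimori, carries the
Gibbs state of a classical cost function along an arbitrary schedule by a
non-unitary work operator, with no condition on the energy gap. We extend the
method to arbitrary paths of non-commuting Hamiltonians and determine its
cost. For a linear interpolation, one purified Gibbs state is converted into
another within error $\epsilon$ by about $e^{D/2}\epsilon^{-1/\alpha}$ rounds
of amplitude amplification. Here $\alpha>0$ is arbitrary and $D$ is the
log-Euclidean R\'enyi divergence of order $1+\alpha$, a combination of three
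equilibrium free energies. We prove that this cost is optimal in the worst
case. It can be exponentially smaller than both existing bounds, which rest on
two-point energy measurements and on quantum belief propagation. A time
average of the work operator lowers $D$ further for every non-commuting pair,
and for small $\alpha$ brings it below the relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

Quantum computers are expected to help with two closely related tasks, the
minimization of a cost function and the preparation of thermal states. Quantum
annealing (QA) deforms an easy Hamiltonian into the one of interest
\cite{KN,Farhi}. Its running time is controlled by the smallest energy gap on
the way, which is exponentially small in many hard problems. Quantum versions
of simulated annealing share this weakness, since they depend on the gap of a
Markov chain \cite{QSA}.

Nonequilibrium statistical physics suggests a way around the gap. According to
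the Jarzynski equality (JE), a driven system still reproduces equilibrium if
each history is weighted by its exponentiated work \cite{JE,Neal}. Ohzeki and
Nishimori turned this fact into an algorithm, quantum Jarzynski annealing
(QJA) \cite{ON,Ohzeki}. It yields the exact Gibbs weights of a classical cost
function under any schedule. Two problems remain in Ref.~\onlinecite{ON}. The
work operator is not unitary, and the cost of applying it is not derived.
Moreover, the construction needs mutually commuting Gibbs states, which
excludes the transverse-field path of ordinary QA.

The best general results since then are of two kinds. Holmes \textit{et al.}
\cite{Holmes} treated non-commuting Hamiltonians by defining work through two
energy measurements. Their cost adapts to the fluctuations of work, but it can
be exponential in the inverse error. Jiang \textit{et al.} \cite{Jiang} used
quantum belief propagation \cite{Hastings}. Their cost is exponential in the
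operator norm of the perturbation, however small its fluctuations are.

In this paper we remove both drawbacks. We construct a work operator which
satisfies an exact JE along any path and whose fluctuations are bounded by
equilibrium free energies. The resulting algorithm obeys the same free-energy
bound as in the commuting case, and this bound cannot be improved in general.
No assumption on gaps, locality or mixing times is made.

There are five sections. In \S 2 we review QJA and the later results. The work
operator and its fluctuations are studied in \S 3. In \S 4 we construct the
algorithm, prove upper and lower bounds on its cost, and compare it with the
earlier methods. A summary follows in \S 5.

\section{Quantum Jarzynski annealing}

\subsection{Algorithm for a classical cost function}

Let $H_{\rm c}(\sigma)$ be a cost function on $N$ configurations. The state
\begin{equation}
|\Psi_{\rm eq}(\beta)\rangle=Z(\beta)^{-1/2}\sum_\sigma
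e^{-\beta H_{\rm c}(\sigma)/2}|\sigma\rangle
\end{equation}
is the ground state of a Hamiltonian $H_q(\beta)$ given by the
classical-quantum mapping \cite{QC}. QJA alternates the operator
$e^{-\delta\beta H_{\rm c}/2}$, which raises $\beta$ by $\delta\beta$, with
time evolution under $H_q$, which leaves the state unchanged. The output is
therefore independent of the schedule.

The non-unitary factors have to be realized by postselection. Starting from
$\beta=0$, they succeed with probability at most
$Z(\beta)e^{\beta\min H_{\rm c}}/N$. For database search with unit energy gap
and $\beta=\ln N$, this is less than $2/N$. Amplitude amplification reduces the
number of attempts quadratically \cite{PW,ORR}. The number of rounds of
amplification is thus the quantity that replaces the inverse gap of QA.

\subsection{Non-commuting Hamiltonians}

We consider a continuously differentiable path of Hermitian $N\times N$
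matrices $A_s=-\beta_sH_s$, $0\le s\le1$, and write
\begin{equation}
F(s)=\ln Z_s=\ln\tr e^{A_s},\qquad \rho_s=\frac{e^{A_s}}{Z_s},\qquad
Y_s=\frac{dA_s}{ds},\qquad m_s=\tr\rho_sY_s=F'(s).
\end{equation}
The main example is the \emph{linear path} $H_s=H_0+sV$ at fixed $\beta$, for
which $Y=-\beta V$. In that case $F(s)$ is defined for all real $s$.

A circuit $U_0$ prepares some purification $|\Psi_0\rangle$ of $\rho_0$. Our
task is to prepare a vector within distance $\epsilon$ of a purification of
$\rho_1$. The reduced state is then within trace distance $\epsilon$ of
$\rho_1$.

A block encoding of an operator $B$ with normalization $\nu$ is a unitary whose
upper-left block is $B/\nu$. We assume block encodings of $A_s$ and $Y_s$,
controlled by a register holding $s$, with normalizations $h\ge1$ and $v\ge1$,
respectively. A controlled call to either of them, or to its inverse, counts as
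one query.

\subsection{Earlier bounds}

Let $\rho_1=\sum_ip_i|\phi_i\rangle\langle\phi_i|$ and
$\rho_0=\sum_jq_j|\psi_j\rangle\langle\psi_j|$. In the two-point measurement
(TPM) scheme one chooses a cutoff $w_{\rm TPM}$ such that
\begin{equation}
\sum_{i,j:\ \ln(p_i/q_j)>w_{\rm TPM}}p_i|\langle\phi_i|\psi_j\rangle|^2
\le(\epsilon/6)^2 .\label{TPM}
\end{equation}
The algorithm of Holmes \textit{et al.} \cite{Holmes} then reaches trace
distance $\epsilon$ in $O(e^{\sqrt{\ln(1/\epsilon)}}e^{w_{\rm TPM}/2})$ rounds.
For general $H_0$ and $V$ their bound is $\exp[O(\beta\|V\|/\epsilon)]$,
because a weak perturbation can cause rare transitions between very distant
levels. They also allow a driving unitary $\mathcal U$, supplied by the user.
This amounts to replacing $H_0$ by $\mathcal UH_0\mathcal U^\dagger$, which can
equally be done in our method. We therefore make all comparisons at
$\mathcal U=1$.

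Quantum belief propagation gives an operator $\eta$ with
$\eta e^{-\beta H_0}\eta^\dagger=e^{-\beta H_1}$ and
$\|\eta\|\le e^{\beta\|V\|/2}$ \cite{Hastings}. Jiang \textit{et al.} apply
$\eta$ to $|\Psi_0\rangle$ at a cost exponential in $\beta\|V\|$ (Theorem 6.9
of Ref.~\onlinecite{Jiang}). The earlier perturbative updates of Bilgin and
Boixo \cite{BB} are also governed by the norm. In classical importance sampling,
by contrast, only typical values of the weight matter \cite{CD}. We now look
for a quantum work operator with this property.

\section{Time-averaged work operator}

\subsection{Formulation of the Jarzynski equality}

We suppress the index $s$ for the moment and write $B(t)=e^{iAt}Be^{-iAt}$.
Fix an averaging time $\tau\ge0$. Let $\xi$ be a standard Gaussian variable,
and let $\xi_1$ and $\xi_2$ have the densities $\mathrm{sech}(\pi t)$ and
$(\pi/2)\,\mathrm{sech}^2(\pi t)$, all three being independent. The
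characteristic functions of $\tau\xi$, $\xi_1$ and $\xi_2$ are
\begin{equation}
g(\omega)=e^{-\tau^2\omega^2/2},\qquad \frac1{\cosh(\omega/2)},\qquad
\frac{\omega/2}{\sinh(\omega/2)} .
\end{equation}
With $\mathsf E$ denoting the average over these variables, we define three
Hermitian operators,
\begin{equation}
\bar Y=\E Y(\tau\xi),\qquad \hat Y=\E Y(\tau\xi+\xi_1),\qquad
K=-\E\int_0^{\tau\xi+\xi_2}Y(t)\,dt .\label{ops}
\end{equation}
Their norms are at most $v$, $v$ and $(1+\tau)v$. We call $\hat Y$ the work
operator, and $K$ acts as a counterdiabatic term. They satisfy
\begin{equation}
\frac{d}{ds}e^{A}=\frac12\{\hat Y,e^A\}-i[K,e^A],\qquad
\frac12\{\hat Y,e^A\}=e^{A/2}\bar Ye^{A/2}.\label{split}
\end{equation}

To prove this, we take matrix elements between eigenvectors of $A$ with
eigenvalues $\lambda_i$ and $\lambda_j$. Put $\omega=\lambda_i-\lambda_j$ and
$M=Y_{ij}e^{(\lambda_i+\lambda_j)/2}$. Since $Y(t)_{ij}=e^{i\omega t}Y_{ij}$,
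\begin{equation}
\bar Y_{ij}=g(\omega)Y_{ij},\qquad
\hat Y_{ij}=\frac{g(\omega)Y_{ij}}{\cosh(\omega/2)},\qquad
iK_{ij}=\left(\frac1\omega-\frac{g(\omega)}{2\sinh(\omega/2)}\right)Y_{ij},
\label{elements}
\end{equation}
where the values at $\omega=0$ are given by continuity. It follows that
\begin{equation}
\frac12\{\hat Y,e^A\}_{ij}=(e^{A/2}\bar Ye^{A/2})_{ij}=g(\omega)M,\qquad
-i[K,e^A]_{ij}=\left(\frac{2\sinh(\omega/2)}{\omega}-g(\omega)\right)M .
\end{equation}
The sum of these two terms is $Y_{ij}(e^{\lambda_i}-e^{\lambda_j})/\omega$,
which is the matrix element of $de^A/ds$. This proves Eq.~(\ref{split}).

We define the exponentiated work operator by
\begin{equation}
\frac{dW_s}{ds}=\left(\frac12\hat Y_s-iK_s\right)W_s,\qquad W_0=1 .
\end{equation}
By Eq.~(\ref{split}), $W_se^{A_0}W_s^\dagger$ and $e^{A_s}$ solve the same
linear equation with the same initial value. Hence
\begin{equation}
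W_s\rho_0W_s^\dagger=\frac{Z_s}{Z_0}\rho_s,\qquad
\tr\rho_0W_1^\dagger W_1=\frac{Z_1}{Z_0}.\label{QJE}
\end{equation}
This JE holds for every path and every $\tau$. In particular,
$|\Psi_s\rangle=\sqrt{Z_0/Z_s}\,W_s|\Psi_0\rangle$ is a normalized purification
of $\rho_s$. For $A_s=-\beta_sH_{\rm c}$ we have $K=0$ and
$W_1=e^{-(\beta_1-\beta_0)H_{\rm c}/2}$, which is the original QJA.

Equation (\ref{split}) belongs to the family of belief-propagation identities
\cite{Hastings}, some of which contain a unitary part \cite{KAA}. Similar
kernels occur in quantum Gibbs samplers \cite{CKG} and in quasi-adiabatic
continuation \cite{HW}. Adding a driving term to reduce the fluctuations of
work is the idea of escorted free-energy simulation \cite{VJ}. Our particular
kernel is chosen for the second identity in Eq.~(\ref{split}), which we use
next.

\subsection{Fluctuations of work}

Let us introduce the equilibrium quantity
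\begin{equation}
\Gamma_s(\theta)=\ln\tr\exp\left[\ln\rho_s+\theta(\bar Y_s-m_s)\right].
\label{Gamma}
\end{equation}
It vanishes at $\theta=0$ together with its derivative. Its second derivative
is a Kubo-Mori variance, which lies between $0$ and $\|\bar Y_s\|^2$. Thus
$0\le\Gamma_s(\theta)\le\theta^2v^2/2$. We show that a measurement of
$\hat Y_s$ in the state $\rho_s$ obeys
\begin{equation}
\mathrm{Pr}_s[\hat Y_s\ge y]\le\exp\left[\Gamma_s(\theta)-\theta(y-m_s)\right]
\qquad(\theta\ge0).\label{tail}
\end{equation}
The usual Chernoff argument would give $\tr\rho\,e^{\theta\hat Y}$ instead of
the trace of a single exponential, and the Golden-Thompson inequality relates
such traces in the wrong direction.

Let $P$ be the spectral projector of $\hat Y$ on $[y,\infty)$, and suppose that
$p=\tr\rho P>0$. Consider the density matrix
$\varrho=\rho^{1/2}P\rho^{1/2}/p$. Trial states of this form were used for
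concentration inequalities by De Palma and Rouz\'e \cite{DR}. Since
$\varrho\le\rho/p$, operator monotonicity of the logarithm bounds the relative
entropy,
\begin{equation}
S(\varrho\|\rho)=\tr\varrho(\ln\varrho-\ln\rho)\le\ln(1/p).
\end{equation}
The second identity in Eq.~(\ref{split}), with $[P,\hat Y]=0$, gives
\begin{equation}
\tr\varrho\bar Y=\frac1p\tr P\rho^{1/2}\bar Y\rho^{1/2}
=\frac1{2p}\tr P\{\hat Y,\rho\}=\frac1p\tr\rho P\hat Y\ge y .
\end{equation}
The Gibbs variational principle now yields
\begin{equation}
\Gamma(\theta)\ge\theta(\tr\varrho\bar Y-m)-S(\varrho\|\rho)
\ge\theta(y-m)+\ln p,
\end{equation}
which is Eq.~(\ref{tail}).

\section{Annealing with a work threshold}

\subsection{Algorithm and its cost}

The norm of $W_1$ is set by the largest eigenvalues of $\hat Y_s$, but
Eq.~(\ref{tail}) shows that these may rarely occur. We therefore cut them off
at a threshold $y_s$. Let $\chi$ be a continuous function with values in
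$[0,1]$, such that $\chi(x)=0$ for $x\le0$ and $\chi(x)=1$ for $x\ge1$. With
$x_s=\hat Y_s-y_s$, we define
\begin{equation}
\Lambda_s=\frac12(1-x_s)\left[1-\chi(x_s)\right],\qquad
C(s',s)=\mathcal T\exp\left[-\int_s^{s'}(\Lambda_r+iK_r)\,dr\right],
\end{equation}
where $\mathcal T$ denotes time ordering. Since $\Lambda_s\ge0$, we have
$\|C(s',s)\|\le1$. The algorithm applies $C=C(1,0)$ to $|\Psi_0\rangle$ and
amplifies the result.

For a parameter $\alpha>0$, put
\begin{equation}
\theta_s=1+\alpha-s,\qquad \gamma_s=\Gamma_s(\theta_s),\qquad
\D_\alpha(\tau)=(1+\alpha)\int_0^1\frac{\gamma_s}{\theta_s^2}\,ds .\label{Dtau}
\end{equation}
Given a number $L$ which fixes the accuracy, we choose
\begin{equation}
y_s=m_s+b_s+\frac{\gamma_s}{\theta_s},\qquad
b_s=\frac L\alpha+\int_s^1\frac{\gamma_r}{\theta_r^2}\,dr .\label{threshold}
\end{equation}
Like the cutoff in Eq.~(\ref{TPM}), the threshold is a classical input. Our
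main result is the following.

\medskip\noindent\textbf{Theorem.} \textit{Let $\alpha>0$, $\tau\ge0$ and
$0<\epsilon<1$. Let $c_\alpha=1+\ln(1+1/\alpha)$ and
$L\ge2\ln(10c_\alpha/\epsilon)$, and put}
\begin{equation}
w=\D_\alpha(\tau)+L/\alpha .\label{w}
\end{equation}
\textit{For every path, the algorithm prepares $|\Psi_1\rangle$ within distance
$\epsilon$ in $O(e^{w/2}\ln(2/\epsilon))$ rounds. Each round calls $U_0$ and
its inverse $O(1)$ times. It makes $hv^2(1+\tau)^2$ queries, up to a factor
polynomial in $w+\ln[2hv(1+\tau)/\epsilon]$.}

\medskip
The next two subsections give the proof. It remains valid if $\gamma_s$ is
replaced by any continuous upper bound in Eqs.~(\ref{Dtau}) and
(\ref{threshold}).

\subsection{Errors due to the threshold}

We first allow an arbitrary piecewise continuous threshold, and write
\begin{equation}
u_s=\int_s^1(y_r-m_r)\,dr,\qquad
\Omega_s=\exp\left[-\frac12\int_0^s(y_r+1)\,dr\right]W_s .
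\end{equation}
By Eq.~(\ref{QJE}), $\Omega_s|\Psi_0\rangle=a_s|\Psi_s\rangle$ with
\begin{equation}
a_1=e^{-(1+u_0)/2},\qquad a_s/a_1=e^{(1-s+u_s)/2}.\label{amp}
\end{equation}
The generator of $\Omega_s$ is $\frac12(x_s-1)-iK_s=-\Lambda_s-iK_s+R_s$, where
$R_s=\frac12(x_s-1)\chi(x_s)$. Differentiating $C(1,s)\Omega_s$ with respect to
$s$ and integrating, we obtain
\begin{equation}
\Omega_1-C=\int_0^1C(1,s)R_s\Omega_s\,ds .
\end{equation}
As functions of $x_s$, we have $4R_s^2\le(1+x_s^2)\mathbf 1_{x_s>0}$.
Therefore
\begin{equation}
\left\|a_1^{-1}C|\Psi_0\rangle-|\Psi_1\rangle\right\|\le\mathcal E\equiv
\frac{\sqrt e}{2}\int_0^1e^{u_s/2}
\left[\tr\rho_s(1+x_s^2)\mathbf 1_{x_s>0}\right]^{1/2}ds .\label{error}
\end{equation}
The factor $e^{u_s/2}$ accounts for the later magnification of an error made
at $s$.

The threshold (\ref{threshold}) cancels this factor. It gives
$u_s=\theta_sb_s-L$, because both sides have the same derivative and vanish at
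$s=1$. Thus $u_0=w$, and
\begin{equation}
\gamma_s-\theta_s(y_s-m_s)\le-u_s-L\label{admissible}
\end{equation}
holds with equality. Equations (\ref{tail}) and (\ref{admissible}) imply
$\mathrm{Pr}_s[x_s\ge z]\le e^{-u_s-L-\theta_sz}$ for $z\ge0$. Hence
\begin{equation}
\tr\rho_s(1+x_s^2)\mathbf 1_{x_s>0}
\le\mathrm{Pr}_s[x_s\ge0]+\int_0^\infty2z\,\mathrm{Pr}_s[x_s\ge z]\,dz
\le e^{-u_s-L}\left(1+\frac2{\theta_s^2}\right).
\end{equation}
Since $\int_0^1ds/\theta_s=\ln(1+1/\alpha)$, we conclude that
\begin{equation}
\mathcal E\le\frac{\sqrt e}2e^{-L/2}\left[1+\sqrt2\ln(1+1/\alpha)\right]
\le\sqrt{e/2}\;c_\alpha e^{-L/2}<\frac\epsilon8 .\label{Esmall}
\end{equation}

We may finally replace $y_s$ by $\min(y_s,v)$. This does not increase any
$u_s$, and the integrand of Eq.~(\ref{error}) vanishes wherever the threshold
has been changed. Since $y_s\ge m_s\ge-v$, we can assume from now on that
$|y_s|\le v$ and $a_1\ge e^{-(1+w)/2}$.

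\subsection{Implementation}

We use three known results.

(a) Let a Hermitian operator $B$ be block encoded with normalization $\nu$.
Then $e^{iBt}$ is obtained within error $\delta$ by $O(\nu|t|+\ln(1/\delta))$
calls. A real polynomial in $B$ of degree $d$, bounded by $M$ on $[-\nu,\nu]$,
is block encoded with normalization $O(M)$ by $O(d)$ calls. A linear
combination $\sum_kc_kB_k$ has normalization $\sum_k|c_k|\nu_k$ \cite{GSLW}.

(b) Let $\Lambda_s\ge0$ and $K_s=K_s^\dagger$ be block encoded with
normalization $\nu\ge1$. Then $\mathcal T\exp[-\int_0^1(\Lambda_s+iK_s)ds]$ is
block encoded with normalization $O(1)$ and error $\delta$ by
$\nu\,\mathrm{polylog}(\nu/\delta)$ calls. This is the linear combination of
Hamiltonian simulations of An, Childs and Lin \cite{ACL}, with each simulation
done by a truncated Dyson series \cite{LW}.

(c) If a circuit produces a flagged state with amplitude at least $a$, then
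$O(a^{-1}\ln(2/\epsilon))$ calls to the circuit and its inverse produce that
state within distance $\epsilon/2$ \cite{YLC,GSLW}.

Put $\delta=\epsilon e^{-(1+w)/2}/8$. Errors propagate polynomially through (a)
and (b), so all intermediate steps can use a precision $\delta'$ which is a
fixed power of $\delta/[hv(1+\tau)]$. The symbol $\tilde O$ hides powers of
$\ln(1/\delta')$. Integrals are replaced by sums on a sufficiently fine grid,
whose size does not affect the number of queries.

Both $\hat Y$ and $K$ are integrals of $Y(t)$ against explicit kernels. For
$\hat Y$ the kernel is a probability density. For $K$ it is
$-\mathrm{sgn}(t)\Pr[\tau\xi+\xi_2>|t|]$, whose absolute integral is at most
$1+\tau$. Both kernels decay at least exponentially in $|t|/(1+\tau)$ and can
be truncated at $|t|=\tilde O(1+\tau)$. By (a), $x_s$ and $K_s$ are block
encoded with normalizations $2v$ and $(1+\tau)v$, using $\tilde O(h(1+\tau))$
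queries.

The standard approximation of the sign function \cite{GSLW} provides a
polynomial $\Theta$ of degree $\tilde O(v)$ which maps $[-2v,2v]$ into $[0,1]$.
On this interval, $\Theta\le\delta'$ for $x\le0$ and $\Theta\ge1-\delta'$ for
$x\ge1$. We take for $\chi$ the function $(\Theta-\delta')/(1-2\delta')$
clipped to $[0,1]$. The polynomial $\frac12(1-x_s)[1-\Theta(x_s)]$ is then
within $O(v\delta')$ of $\Lambda_s$. By (a), it is block encoded with
normalization $O(v)$ by $\tilde O(hv(1+\tau))$ queries.

Result (b), with $\nu=O(v(1+\tau))$, now gives an operator $C'$ with
$\|C'-C\|\le\delta$, using $\tilde O(hv^2(1+\tau)^2)$ queries. By
Eqs.~(\ref{error}) and (\ref{Esmall}), $a_1^{-1}C'|\Psi_0\rangle$ is within
$\epsilon/4$ of $|\Psi_1\rangle$. Thus $C'|\Psi_0\rangle$ has norm at least
$3a_1/4$, and after normalization it is within $\epsilon/2$ of
$|\Psi_1\rangle$. Result (c) completes the proof of the theorem.

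\subsection{Cost in terms of free energies}

Let us evaluate Eq.~(\ref{Dtau}) for the linear path with $\tau=0$. Then
$\bar Y=Y$ and $A_s+\theta_sY=A_{1+\alpha}$, so that
\begin{equation}
\gamma_s=F(1+\alpha)-F(s)-\theta_sF'(s),\qquad
\frac{\gamma_s}{\theta_s^2}=\frac d{ds}\,\frac{F(1+\alpha)-F(s)}{\theta_s}.
\end{equation}
Integration gives
\begin{equation}
\D_\alpha(0)=\frac1\alpha\ln\frac{Z_{1+\alpha}Z_0^{\alpha}}{Z_1^{1+\alpha}}
=\frac1\alpha\ln\tr e^{(1+\alpha)\ln\rho_1-\alpha\ln\rho_0}
\equiv D^\flat_{1+\alpha}(\rho_1\|\rho_0).\label{flat}
\end{equation}
This is the log-Euclidean R\'enyi divergence \cite{MO}. For any two
Hamiltonians, the number of rounds is therefore
\begin{equation}
O\left(e^{D^\flat_{1+\alpha}(\rho_1\|\rho_0)/2}
\left(\frac{10c_\alpha}{\epsilon}\right)^{1/\alpha}\ln\frac2\epsilon\right).
\label{main}
\end{equation}
A Chernoff bound on Eq.~(\ref{TPM}) would instead involve
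$\alpha^{-1}\ln\tr\rho_1^{1+\alpha}\rho_0^{-\alpha}$. By the Golden-Thompson
inequality, that quantity is never smaller than Eq.~(\ref{flat}).

Only one number has to be supplied in this case. For a constant threshold $y$,
condition (\ref{admissible}) and the exponent $w=u_0$ reduce to
\begin{equation}
\alpha y\ge F(1+\alpha)-F(1)+L,\qquad w=y-F(1)+F(0).\label{const}
\end{equation}
An upper bound on one free-energy difference is thus enough to fix $y$. Without
such information one can take $y=\|Y\|$, for which $\mathcal E=0$ and
$e^{w/2}\le e^{\beta\|V\|}$. This recovers a norm bound of the type obtained in
Ref.~\onlinecite{Jiang}.

For $\tau>0$, Eq.~(\ref{threshold}) needs $m_s$ as well as a bound on
$\gamma_s$. On a linear path $m_s$ can be measured along the way if
$\epsilon\le1/(4v)$. Stopping the algorithm at $s'<1$ replaces $u_s$ by
$u_s-u_{s'}$, so it increases neither the error bound nor the cost. We stop
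successively at the points of a grid of spacing $v^{-2}$, and estimate
$m_{s'}$ within $1$ from $\mathrm{poly}(v)$ runs. Since $|dm_s/ds|\le v^2$,
this gives, with high probability, a number between $m_s$ and $m_s+4$ throughout
the next cell. Using it for $m_s$ raises $u_s$ by at most $4$, which is
compensated by increasing $L$ by $4$.

\subsection{Optimality}

We next show that both exponents in Eq.~(\ref{main}) are optimal. Fix
$\alpha>0$, $D\ge(\ln2)/\alpha$ and $\epsilon\le1/4$. We construct a family of
linear paths with $D^\flat_{1+\alpha}\le D$ on which every algorithm of error
$\epsilon$ needs $q$ queries, where
\begin{equation}
2q+1\ge\frac1{2\sqrt2}\,e^{D/2}(4\epsilon)^{-1/\alpha}.\label{lower}
\end{equation}

Let $p=1/\lfloor(4\epsilon^2)^{-1}\rfloor$, so that
$4\epsilon^2\le p\le\min(8\epsilon^2,1/4)$. Define the integer $N$ by
\begin{equation}
pN=\left\lfloor e^D(2p)^{-1/\alpha}\right\rfloor
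\ge\max\left(1,\ \tfrac12e^D(16\epsilon^2)^{-1/\alpha}\right).
\end{equation}
We take the database search $A_s=s(\ln r)|k\rangle\langle k|$, where $k$ is an
unknown item among $N$ and $r=p(N-1)/(1-p)\ge1$. The state $\rho_0$ is uniform.
The state $\rho_1$ gives weight $p$ to $k$ and at most $1/N$ to each other
item. Hence
\begin{equation}
e^{\alpha D^\flat_{1+\alpha}}\le1+p(pN)^\alpha\le1+\tfrac12e^{\alpha D}
\le e^{\alpha D}.
\end{equation}
A vector within $\epsilon$ of a purification of $\rho_1$ yields $k$ with
probability at least $(\sqrt p-\epsilon)^2\ge p/4$. On the other hand, $q$
search queries find $k$ with average probability at most $(2q+1)^2/N$
\cite{BBBV,Zalka}. Thus $2q+1\ge\sqrt{pN}/2$, which is Eq.~(\ref{lower}).

Here $U_0$ is independent of $k$. Each block encoding is a linear combination
of the identity and $1-2|k\rangle\langle k|$, so it costs one search query, and
we may take $h=v=\max(1,\ln r)$. For fixed $\alpha$, the total number of queries
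in the theorem therefore matches Eq.~(\ref{lower}) up to a factor polynomial in
$D+\ln(1/\epsilon)$. Since these instances commute, non-commutativity does not
raise the worst-case number of rounds.

\subsection{Performance}

Let us examine three consequences. The first is an exponential improvement over
both earlier bounds on the same instance. Take any system with operators
$A_{\rm sys}$ and $Y_{\rm sys}$ such that
$\ln\tr e^{A_{\rm sys}+sY_{\rm sys}}\le\ln\tr e^{A_{\rm sys}}+s^2$ for all real
$s$. Couple it to $n$ spins in a strong field,
\begin{equation}
A_0=A_{\rm sys}+n\sum_{i=1}^n\sigma_i^z,\qquad
Y=Y_{\rm sys}+\sum_{i=1}^n\sigma_i^xO_i ,
\end{equation}
where the $O_i$ are arbitrary Hermitian operators on the system with
$\|O_i\|\le1$. With $\Pi_i=(1-\sigma_i^z)/2$, a Schur complement shows that
$s\sigma_i^xO_i\le s^2/n+n\Pi_i$. Consequently
\begin{equation}
A_s\le A_{\rm sys}+sY_{\rm sys}+n^2+s^2-n\sum_i\Pi_i,\qquad
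F(s)-F(0)\le2s^2+ne^{-n}\le2s^2+1 .
\end{equation}
Also $F(1)\ge F(0)$, because $F$ is convex and $F'(0)=0$. We choose
$L=2\ln(20/\epsilon)$ and $\alpha=\sqrt L$. Then $y=7+3\sqrt L$ satisfies
Eq.~(\ref{const}), and $w\le y$. The number of rounds is
$\exp[O(\sqrt{\ln(2/\epsilon)})]$, independently of $n$ and of the couplings.

For the comparison, let the system consist of $n^2$ free spins $\mu_j$, with
$A_{\rm sys}=0$, $Y_{\rm sys}=n^{-1}\sum_j\mu_j^z$ and $O_i=1$. Take
$\epsilon=n^{-1/2}$. Our algorithm then makes polynomially many queries.

The belief-propagation operator contains the tensor factor $e^{Y_{\rm sys}/2}$.
This factor has norm $e^{n/2}$, but it multiplies the norm of the state by at
most $e^{1/4}$. Any block encoding of $\eta$ thus succeeds with amplitude at
most $e^{1/4-n/2}$.

In Eq.~(\ref{TPM}), the spins $\sigma_i$ are in the ground state of $H_1$ with
probability $1-o(1)$. In that state each of them points down with probability
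$(1-n/\sqrt{n^2+1})/2=(1+o(1))/(4n^2)$, and one such flip contributes $2n$ to
$\ln(p_i/q_j)$. Independently, $Y_{\rm sys}\ge0$ with probability at least
$1/2$, and then the free spins contribute at least $-1/2$. Hence
$\ln(p_i/q_j)>2n-1$ with probability at least $(1-o(1))/(8n)$. This exceeds
$(\epsilon/6)^2$ for large $n$, so $w_{\rm TPM}\ge2n-1$. Both earlier methods
thus use $e^{\Omega(n)}$ rounds, against our $e^{O(\sqrt{\ln n})}$.

The second consequence concerns the time average. The function
$B\mapsto\ln\tr\exp(\ln\rho+\theta B)$ takes the same value at every $B=Y(t)$.
For $\theta>0$ it is strictly convex on Hermitian matrices of fixed trace. A
wider Gaussian average is an average of narrower ones, so Jensen's inequality
shows that $\D_\alpha(\tau)$ is non-increasing in $\tau$. On a linear path with
$[H_0,H_1]\ne0$, the operator $Y(t)$ is not constant in $t$ for any $s$, and
the inequality is strict. The integrand of Eq.~(\ref{Dtau}) is bounded by
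$v^2/2$, so we may let $\alpha\to0$ and obtain, for every $\tau>0$,
\begin{equation}
\lim_{\alpha\to0}\D_\alpha(\tau)=\int_0^1\frac{\Gamma_s(1-s)}{(1-s)^2}\,ds
<\lim_{\alpha\to0}D^\flat_{1+\alpha}(\rho_1\|\rho_0)=S(\rho_1\|\rho_0).
\label{strict}
\end{equation}

This gain can be extensive even at fixed error. For $n$ copies of any
non-commuting pair, $\Gamma_s$ is additive. A small fixed $\alpha$ then gives
$w\le(1-c)nS(\rho_1\|\rho_0)+O(1)$, with $c>0$ depending on the pair. In
Eq.~(\ref{TPM}), $\ln(p_i/q_j)$ is a sum of $n$ independent terms of mean
$S(\rho_1\|\rho_0)$, so that $w_{\rm TPM}\ge nS(\rho_1\|\rho_0)-o(n)$.

The time average also does nearly as well as any bounded counterdiabatic
correction \cite{SP}, without knowing it. For a Hermitian operator $X$, Gaussian
integration by parts gives
\begin{equation}
\left\|\E\,(i[A,X])(\tau\xi)\right\|
=\tau^{-1}\left\|\E\,\xi X(\tau\xi)\right\|\le\|X\|/\tau .
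\end{equation}
Let $\D_\alpha[X]$ be Eq.~(\ref{Dtau}) with $\bar Y_s$ replaced by
$Y_s-i[A_s,X_s]$ in Eq.~(\ref{Gamma}), for a continuous family $X_s$. Applying
Jensen's inequality to this operator, we find
\begin{equation}
\D_\alpha(\tau)\le\D_\alpha[X]
+(1+\alpha)\ln(1+1/\alpha)\,\frac{\max_s\|X_s\|}{\tau}.
\end{equation}
For instance, an isospectral path with $Y_s=i[A_s,X_s]$ has $\D_\alpha[X]=0$.
With $\tau=\max_s\|X_s\|$ and $\alpha=L=2\ln(20/\epsilon)$ we get $w\le3$,
whatever the gap and the relative entropy may be.

Thirdly, the method contains adiabatic QA as a limit. Suppose that $\beta$ is
fixed and that $H_s$ has a unique ground state with a gap at least $\Delta$.
Choose $y_s=m_s+1$, so that $u_0=1$. The trace in Eq.~(\ref{error}) is then at
most the variance of $\hat Y_s$. We bound the variance by the mean square
deviation from the ground-state expectation value. By Eq.~(\ref{elements}) the
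ground state contributes at most $4v^2e^{-\beta\Delta}$, and by its Gibbs weight
so does each excited state. Hence
$\mathcal E\le e\sqrt N\,v\,e^{-\beta\Delta/2}$. Once
$\beta\Delta\ge2\ln(8e\sqrt Nv/\epsilon)$, only $O(\ln(2/\epsilon))$ rounds are
needed.

\section{Summary}

We extended QJA from classical cost functions to arbitrary paths of quantum
Hamiltonians. The change of the Gibbs state was divided into a unitary part and
a time-averaged work operator. Together they satisfy an exact JE, and the
fluctuations of the work operator are bounded by equilibrium free energies.
Cutting off its rare values gave an algorithm whose cost, Eq.~(\ref{main}),
does not involve the energy gap. We showed that this cost is optimal in the
worst case and can be exponentially smaller than both earlier bounds. Time
averaging reduces it further whenever the Hamiltonians do not commute.

The optimality refers to the worst case at given divergence and error. On a
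particular instance, the exact cutoff in Eq.~(\ref{TPM}), a well-chosen driving
unitary or a rapidly mixing Gibbs sampler may do better. The lower bound also
shows that no form of QJA solves black-box search in time polynomial in
$\ln N$. A remaining problem is to find interacting models and annealing paths
for which $\D_\alpha(\tau)$ grows only logarithmically with the system size,
although the relative entropy is extensive and the gap is exponentially small.

\end{document}
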